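\documentclass[11pt,a4paper]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\sM}{\mathscr M}
\newcommand{\sH}{\mathscr H}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\diver}{\nabla\cdot}
\newcommand{\DO}{\Delta_\Om}
\newcommand{\one}{\mathbf 1}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

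\title[Density constraints and $BV$ fields]{Uniqueness and $L^1$-contraction for evolution equations with density constraints and $BV$ velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness, comparison and $L^1$-contraction for the first order crowd motion model with hard congestion, on a bounded Lipschitz domain, for every spontaneous velocity field in $L^2_{t,x}\cap L^1_tBV_x$. The field need not be monotone or tangent to the boundary, and its divergence may have jump and Cantor parts of either sign. Previous results required a monotone field, or a Sobolev field with bounded divergence. For the fields considered here the linear continuity equation may have several bounded signed solutions. The proof therefore combines an inequality for the minimum of two nonnegative densities with a geometric property of the zero set of the pressure.
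\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A macroscopic description of a crowd has to respect the fact that people cannot be packed arbitrarily tightly. In the model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS,MRSV}, the individuals have a spontaneous velocity $\bu_t$, and the crowd moves with the closest velocity that does not compress the saturated zone $\{\rho_t=1\}$. The correction is the gradient of a pressure. Allowing also for a source term $F$, one arrives at the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\rho_t+\diver(\rho_t\bu_t)=\Delta p_t+F_t&\text{in }(0,T)\times\Om,\\
(\rho_t\bu_t-\nabla p_t)\cdot\hat n=0&\text{on }(0,T)\times\partial\Om,\\
0\le\rho_t\le1,\quad p_t\ge0,\quad p_t(1-\rho_t)=0,\quad\rho|_{t=0}=\rho_0,
\end{cases}
\end{equation}
which is also known as the Hele-Shaw flow with drift.

Di Marino and M\'esz\'aros \cite{DM} proved uniqueness for \eqref{eq:main} by estimating the Wasserstein distance between two solutions. They assume that $F=0$, that $\Om$ is convex and that $\bu$ is monotone, i.e. for some $\lambda\in\R$
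\begin{equation}\label{eq:mon}
(\bu_t(x)-\bu_t(y))\cdot(x-y)\le\lambda|x-y|^2\qquad\text{for a.e. }x,y\in\Om.
\end{equation}
In their Section 4 they sketch an argument for the $L^1$-contraction under \eqref{eq:mon}, and they raise the problem of proving it for $\bu\in W^{1,1}$. The strongest result in this direction that we know is due to Igbida \cite{Igb}. Using renormalization and doubling of variables, he obtains the $L^1$-contraction for autonomous fields $\bu\in W^{1,2}(\Om)$ with $\diver\bu\in L^\infty(\Om)$. His domain is $C^2$, the boundary conditions are mixed, and $\bu$ is tangent to the Neumann part of the boundary and satisfies an outward pointing condition. He mentions the extension to the rougher fields of the linear theory as an open question. We refer to \cite{Chu,DS} for uniqueness by duality with more regular drifts, and to \cite{EIKM} for a recent account of the problem.

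These assumptions exclude some of the most natural fields. If everybody heads for the nearest of several targets, then $\bu=-\nabla\min_jD_j$, with smooth costs $D_j$. Along the surfaces where the crowd splits, $\diver\bu$ is a positive singular measure, so $\bu$ is neither Sobolev nor monotone. It is, however, of bounded variation.

The purpose of this paper is to treat all such fields. We let $\Om\subset\R^d$, $d\ge1$, be a bounded connected open set with Lipschitz boundary, and we assume only that
\begin{equation}\label{H}\tag{H}
\bu\in L^2((0,T)\times\Om;\R^d)\qquad\text{and}\qquad\int_0^T\|\bu_t\|_{BV(\Om)}\dd t<+\infty.
\end{equation}
Our main result, Theorem \ref{thm:main}, states that any two weak solutions of \eqref{eq:main} then satisfy
$$\int_\Om(\rho^1_t-\rho^2_t)^+\dd x\le\int_\Om(\rho^1_0-\rho^2_0)^+\dd x+\int_0^t\!\!\int_\Om(F^1-F^2)^+\dd x\dd s.$$
Nothing is required of $\diver\bu$ or of $\bu\cdot\hat n$, and no entropy condition is imposed. In particular, this answers the question of \cite{DM} for $W^{1,1}$ fields.

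Under \eqref{H} the difference of two solutions cannot be handled by the usual renormalization theory \cite{DL,Amb}. Indeed, for $d=1$ and $\bu(x)={\rm sign}(x)$, the function ${\rm sign}(x)\one_{\{|x|<t\}}$ solves the continuity equation with zero initial datum (see \cite[Example 1.1]{ABRV}): a positive and a negative part are created together at the origin. We have to show that this does not happen to $\rho^1-\rho^2$, even though the pressures act as singular sources. Two ingredients are used.

\begin{itemize}
\item[(i)] The first is linear: for any $BV$ field, the minimum of two \emph{nonnegative} bounded supersolutions of the continuity equation is a supersolution (Lemma \ref{lem:super}). The closest results are the theorem of Bianchini and Bonicatto \cite{BB} on the untangling of trajectories of $BV$ fields, and the uniqueness of nonnegative bounded solutions derived from it in \cite{ABRV} under one-sided near incompressibility. We need an inequality between measures, and we give a direct Eulerian proof. It uses Alberti's theorem \cite{Alb} and anisotropic kernels, as in \cite{Bou,Amb}. The idea of letting the averaging window deform with the one-dimensional flow comes from \cite{BB}. We implement it by averaging over a fixed amount of mass instead of a fixed length.

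\item[(ii)] The second concerns the pressure. At a singular point of $D\bu$ where the Laplacian of $\min\{p^1,p^2\}$ deposits mass, both crowds must nearly saturate a half-ball (Lemma \ref{lem:press}). On the other hand, a positive and a negative part cannot be created together at a point where the function nearly vanishes on a half-ball (Lemma \ref{lem:side}). The same observation deals with $\partial\Om$.
\end{itemize}

We do not consider the Dirichlet conditions and the two-phase problem of \cite{Igb}, nor the diffusive model of \cite{DM,MS}. Bounded monotone fields on convex domains satisfy \eqref{H} (see \cite{AA}), but unbounded ones may fail to be $BV$ up to the boundary. For these we obtain the $L^1$-contraction in Corollary \ref{cor:mon}, relying on the uniqueness theorem of \cite{DM}.

\subsection{The density constraint: weak solutions}

\begin{definition}\label{def:sol}
Let $\bu\in L^2((0,T)\times\Om;\R^d)$, $F\in L^1((0,T)\times\Om)$ and $0\le\rho_0\le1$. A solution of \eqref{eq:main} is a pair $(\rho,p)\in L^\infty((0,T)\times\Om)\times L^2(0,T;H^1(\Om))$ such that $0\le\rho\le1$, $p\ge0$ and $p(1-\rho)=0$ a.e., and such that for all $t\in[0,T]$ and $\phi\in C_c^\infty(\R^d)$
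$$\int_\Om\phi\rho_t\dd x=\int_\Om\phi\rho_0\dd x+\int_0^t\!\!\int_\Om\bigl[(\rho\bu-\nabla p)\cdot\nabla\phi+F\phi\bigr]\dd x\dd s.$$
\end{definition}

The curve $t\mapsto\rho_t$ is thus weakly continuous. Since $\rho\nabla p=\nabla p$, for $F=0$ and probability densities this is the notion used in \cite{DM}; absolute continuity in the Wasserstein space is automatic by \cite[Theorem 8.3.1]{AGS}.

We extend $\rho$, $\bu$ and $F$ by zero outside $\Om$. As $\partial\Om$ is Lipschitz, the extended field belongs to $L^1(0,T;BV(\R^d))$ under \eqref{H}. We extend $p$ to a nonnegative function in $L^2(0,T;H^1(\R^d))$ and set
$$\DO\psi:=\diver(\one_\Om\nabla\psi).$$
The equation and the boundary condition then become $\partial_t\rho+\diver(\rho\bu)=\DO p+F$ in the sense of distributions in $(0,T)\times\R^d$.

\subsection{$BV$ vector fields}

Let $I$ be a bounded open interval and $S=I\times\R^d$. We fix a smooth even probability density $\eta$ supported in the unit ball $B_1$, and write $f_\e=f*\eta_\e$. All convolutions act in space only. We denote by $\sM$ the space of finite signed measures on $S$ of the form $\sigma=\sigma_t\dd t$. The symbol $\wedge$ denotes the minimum of functions or of measures. A relation between measures holds \emph{on $E$} if it holds for their restrictions to $E$.

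Given $\bu\in L^1(I;BV(\R^d;\R^d))$, we write $D\bu=D\bu_t\dd t=\nabla\bu\dd x\dd t+D^s\bu$, and we fix a Lebesgue negligible Borel set $\Sigma\subset S$ on which $|D^s\bu|$ is concentrated. Alberti's rank-one theorem \cite{Alb}, applied at a.e. time, gives Borel unit vector fields $\xi,n$ such that
\begin{equation}\label{eq:alberti}
D\bu=\xi\otimes n\,|D\bu|\quad\text{on }\Sigma,\qquad\text{that is,}\quad\partial_j\bu_i=\xi_in_j|D\bu|.
\end{equation}
For $h\in\R^d$ one has $\bu(x)-\bu(x-h)=\int_0^1D\bu(x-sh)h\dd s$ as measures. Hence for every Borel function $\Phi\ge0$
\begin{equation}\label{eq:diff}
\int_S\Phi(t,x)|\bu_t(x)-\bu_t(x-h)|\dd x\dd t\le\int_0^1\!\!\int_S\Phi(t,y+sh)\dd|D\bu\,h|(t,y)\dd s.
\end{equation}
We refer to \cite{AFP} for the other standard facts on $BV$ functions.

\subsection{Precise representatives}

A subset of $\R^d$ is \emph{polar} if its $H^1$-capacity is zero. We recall the following facts (see \cite[Chapter 4]{EG}, and \cite{BGO} for the last one).
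\begin{itemize}
\item If $\psi\in H^1(\R^d)$, then $\psi_\e$ converges outside a polar set to the precise representative $\tilde\psi$. Up to polar sets, this operation commutes with Lipschitz compositions and with multiplication by test functions.
\item If $\sum_k\|\psi_k-\psi\|_{H^1}<+\infty$, then $\tilde\psi_k\to\tilde\psi$ outside a polar set.
\item Polar sets are $\sH^{d-1}$-negligible, so derivatives of $BV$ functions vanish on them.
\item A finite measure which is the divergence of an $L^2$ field vanishes on polar sets.
\end{itemize}
For $\psi\in L^2(I;H^1(\R^d))$ we define $\tilde\psi$ time by time. We call $\sigma\in\sM$ \emph{diffuse} if $\sigma_t$ vanishes on polar sets for a.e. $t$. Thus $|D\bu|$ and $L^1$ functions are diffuse, and so is $\DO\psi$ whenever it belongs to $\sM$. In that case, mollifying in space gives
\begin{equation}\label{eq:ibp}
\int_S\tilde\chi\dd\DO\psi=-\int_I\int_\Om\nabla\psi\cdot\nabla\chi\dd x\dd t
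\end{equation}
for every bounded, compactly supported $\chi\in L^2(I;H^1(\R^d))$. We shall also use that
\begin{equation}\label{eq:lower}
\DO\psi\ge\sigma\ \text{ in }\mathcal D'(S)\ \text{ for some }\sigma\in\sM\qquad\Longrightarrow\qquad\DO\psi\in\sM.
\end{equation}
Indeed, $\DO\psi-\sigma$ is then a nonnegative measure. Since $\DO\psi$ vanishes on test functions depending on $t$ only, this measure has the same time marginal as $-\sigma$.

\medskip
The rest of the paper has three parts. Section \ref{sec:lin} contains the results on the continuity equation. In Section \ref{sec:main} we study the pressure and prove the main theorem. Section \ref{sec:ex} deals with existence and with general monotone fields.

\section{$BV$ vector fields without the constraint}\label{sec:lin}

In this section $\bu\in L^1(I;BV(\R^d;\R^d))$ vanishes outside a fixed ball. We set
$$\cT f:=\partial_tf+\diver(f\bu),\qquad\cA:=\{f\in L^\infty(S):\cT f\in\sM\}.$$
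The space $\cA$ contains the constants. If $f\in\cA$, then $f_\e$ is absolutely continuous in time, and $\partial_tf_\e\in L^1(I;C^k_b(\R^d))$ for every $k$. We start from the commutator estimate of Ambrosio \cite{Amb} (see also \cite{ADM}), whose proof we recall.

\begin{lemma}\label{lem:amb}
If $f\in\cA$, then $f^+\in\cA$ and, with $C=C(d)\|f\|_\infty$,
$$-(\cT f)^--C|D^s\bu|\le\cT(f^+)\le(\cT f)^++C|D^s\bu|.$$
\end{lemma}

\begin{proof}
We have $\cT(f_\e)=(\cT f)_\e+r_\e$, where
$$r_\e=f_\e\diver\bu+\int f(x-\e h)\frac{\bu(x)-\bu(x-\e h)}{\e}\cdot\nabla\eta(h)\dd h.$$
Express the difference quotient through $D\bu=\nabla\bu+D^s\bu$. The contribution of $\nabla\bu$ to $r_\e$ converges in $L^1(S)$ to $f\,({\rm tr}\nabla\bu+\int(\nabla\bu\,h)\cdot\nabla\eta\dd h)=0$. Therefore every weak limit of $|r_\e|$ is at most $C|D^s\bu|$. For $\beta\in C^1(\R)$ with $0\le\beta'\le1$,
$$\cT\beta(f_\e)=\beta'(f_\e)\bigl((\cT f)_\e+r_\e\bigr)+\bigl(\beta(f_\e)-f_\e\beta'(f_\e)\bigr)\diver\bu.$$
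Let $\e\to0$. Then let $\beta(s)\to s^+$ and $\beta(s)-s\beta'(s)\to0$ uniformly.
\end{proof}

In particular $\cA$ is closed under taking minima. The key point is that the error term $|D^s\bu|$ disappears for the minimum of two nonnegative functions.

\begin{lemma}\label{lem:min}
If $f,g\in\cA$ are nonnegative, then $|\cT(f\wedge g)|\le2(|\cT f|+|\cT g|)$.
\end{lemma}

\begin{proof}
We may assume that $f\ge\delta>0$. Indeed, the general case follows by applying the result to $f+\delta$ and letting $\delta\to0$, since $\cT(f+\delta)=\cT f+\delta\diver\bu$. Outside $\Sigma$ the claim follows from Lemma \ref{lem:amb}, because $f\wedge g=f-(f-g)^+$.

Fix a unit vector $e_1$, orthonormal coordinates $x=(x_1,x')$ and $\lambda\in(0,1)$. Primes refer to the last $d-1$ variables or components; the corresponding terms are absent if $d=1$. We shall prove that
\begin{equation}\label{eq:goal}
|\cT(f\wedge g)|\le2(|\cT f|+|\cT g|)+C\Gamma,\qquad\Gamma:=\lambda|D\bu|+\lambda^{-1}|D'\bu|.
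\end{equation}
Here and below $C$ depends only on $d$, $\delta$, $\|f\|_\infty$ and $\|g\|_\infty$. This is enough. By \eqref{eq:alberti} we have $|D'\bu|\le|n-e_1||D\bu|$ on $\Sigma$. Write \eqref{eq:goal} in terms of densities with respect to $|D\bu|+|\cT f|+|\cT g|$, for $e_1$ in a countable dense set and $\lambda$ rational. At almost every point of $\Sigma$ we can then let first $e_1\to n$ and then $\lambda\to0$.

\smallskip
\emph{Step 1: mollification.} Let $R=f+g\ge\delta$. A bar denotes convolution with the probability density $\zeta$ proportional to $\eta(x_1/(\lambda\e),\lambda x'/\e)$, which is supported in $Q=\{|x_1|\le\lambda\e,\ |x'|\le\e/\lambda\}$. Put $\bv=\bar\bu$ and $\cT_\bv b=\partial_tb+\diver(b\bv)$. For $b\in\{g,R\}$,
$$\cT_\bv\bar b=\overline{\cT b}+\diver E^b,\qquad E^b(x)=\iint b(y)\bigl(\bu(z)-\bu(y)\bigr)\zeta(x-y)\zeta(x-z)\dd y\dd z.$$
Define
$$\omega(t,x)=\frac1{\e|Q|^2}\int_Q\int_Q|\bu_t(x-y)-\bu_t(x-z)|\dd y\dd z.$$
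Differentiating the kernels, we obtain
\begin{equation}\label{eq:E}
|E^b|\le C\e\omega,\qquad|\nabla'E^b|+|\nabla'\bv|\le C\lambda\omega,\qquad|\partial_1\bv|\le C\omega/\lambda.
\end{equation}
For $y,z\in Q$ we have $|D\bu\,(y-z)|\le2\e\Gamma$. So by \eqref{eq:diff}, $\omega$ is bounded in $L^1(S)$ as $\e\to0$, and
\begin{equation}\label{eq:omega}
\limsup_{\e\to0}\int_S|\phi|\,\omega\dd x\dd t\le2\int_S|\phi|\dd\Gamma\qquad\text{for all }\phi\in C_c(S).
\end{equation}

\smallskip
\emph{Step 2: averaging over a fixed mass.} For bounded $G$, the only bounded solution of $-\e\partial_1b+\bar Rb=G$ is
\begin{equation}\label{eq:ode}
b(x)=\int_0^\infty G(x+\e se_1)\exp\Bigl(-\int_0^s\bar R(x+\e re_1)\dd r\Bigr)\dd s.
\end{equation}
It satisfies $\|b\|_{L^q}\le\delta^{-1}\|G\|_{L^q}$ for $q=1,\infty$. At each time, let $B$ be the bounded solution of
\begin{equation}\label{eq:B}
-\e\partial_1B+\bar RB=\bar g.
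\end{equation}
By \eqref{eq:ode}, $B$ is smooth in $x$, with $\partial_tB\in L^1(I;C^k_b)$ for all $k$. Since $G=\bar R$ gives $b=1$, we have $0\le B\le1$. From \eqref{eq:B} and its derivatives in $x'$ we get
\begin{equation}\label{eq:DB}
|\partial_1B|\le C/\e,\qquad|\nabla'B|\le C\lambda/\e.
\end{equation}
Moreover
$$\Bigl|B-\frac{\bar g}{\bar R}\Bigr|(x)\le\int_0^\infty\bigl(|\bar g(x+\e se_1)-\bar g(x)|+|\bar R(x+\e se_1)-\bar R(x)|\bigr)e^{-\delta s}\dd s,$$
so $B\to g/R$ in $L^1_{\rm loc}(S)$ as $\e\to0$.

\smallskip
\emph{Step 3: $B$ is almost transported.} Let $N=\partial_tB+\bv\cdot\nabla B$. A direct computation gives
$$\cT_\bv(\bar RB)=B\,\cT_\bv\bar R+\bar RN,\qquad\cT_\bv(\partial_1B)=\partial_1N+(\nabla'\cdot\bv')\partial_1B-\partial_1\bv'\cdot\nabla'B.$$
The derivative $\partial_1\bv_1$, which is the one we cannot control, has cancelled in the second identity. Applying $\cT_\bv$ to \eqref{eq:B}, we find
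$$-\e\partial_1N+\bar RN=\overline{\cT g}-B\,\overline{\cT R}+\diver E^g-B\,\diver E^R+\e\bigl[(\nabla'\cdot\bv')\partial_1B-\partial_1\bv'\cdot\nabla'B\bigr].$$
To remove the derivatives of $E^g$ and $E^R$ in $x_1$, set $Y=(E^g_1-BE^R_1)/\e$ and $W=N+Y$. Then $-\e\partial_1W+\bar RW=G$, with
\begin{align*}
G={}&(1-B)\overline{\cT g}-B\,\overline{\cT f}+\bar RY+E^R_1\partial_1B+\nabla'\cdot(E^g)'-B\,\nabla'\cdot(E^R)'\\
&+\e\bigl[(\nabla'\cdot\bv')\partial_1B-\partial_1\bv'\cdot\nabla'B\bigr].
\end{align*}
By \eqref{eq:E} and \eqref{eq:DB},
$$|Y|\le C\omega,\qquad|G|\le\overline{|\cT f|}+\overline{|\cT g|}+C\omega.$$
For a.e. $t$ the function $W_t$ is bounded, so \eqref{eq:ode} applies and shows that $W$ is bounded in $L^1(S)$ as $\e\to0$. Now multiply the inequality $-\e\partial_1|W|+\bar R|W|\le|G|$ by $|\phi|$, where $\phi\in C_c^\infty(S)$, and integrate. The first term contributes $O(\e)$. Using \eqref{eq:omega} we conclude that
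\begin{equation}\label{eq:N}
\limsup_{\e\to0}\int_S|\phi|\,\bar R|N|\dd x\dd t\le\int_S|\phi|\dd\bigl(|\cT f|+|\cT g|+C\Gamma\bigr).
\end{equation}

\smallskip
\emph{Step 4: passage to the limit.} Let $\beta(s)=s\wedge(1-s)$, so that $R\beta(g/R)=f\wedge g$. By the chain rule,
$$\cT_\bv\bigl(\bar R\beta(B)\bigr)=\beta(B)\overline{\cT R}+\diver\bigl(\beta(B)E^R\bigr)-\beta'(B)\nabla B\cdot E^R+\beta'(B)\bar RN.$$
As $\e\to0$, the left-hand side tends to $\cT(f\wedge g)$ in $\mathcal D'(S)$. On the right, the first term is bounded by $\overline{|\cT f|}+\overline{|\cT g|}$. The second tends to zero in $\mathcal D'(S)$, since $\|E^R\|_{L^1}=O(\e)$. The third is bounded by $C\omega$, and the fourth is estimated by \eqref{eq:N}. This proves \eqref{eq:goal}.
\end{proof}

Next we show that only the sinks of $f$ and $g$ can produce a sink for $f\wedge g$.

\begin{lemma}\label{lem:super}
If $f,g\in\cA$ are nonnegative, then $\cT(f\wedge g)\ge-2\bigl((\cT f)^-+(\cT g)^-\bigr)$.
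\end{lemma}

\begin{proof}
Let $\sigma=\cT f$ and $(a,b)\subset I$. We first remove the sources of $f$ after time $a$. More precisely, we construct $\hat f$ on $(a,b)\times\R^d$ such that
\begin{equation}\label{eq:hat}
0\le\hat f\le f,\qquad-\sigma^-\le\cT\hat f\le0,\qquad\|f_t-\hat f_t\|_{L^1}\le\sigma^+((a,t)\times\R^d)\ \text{ for a.e. }t.
\end{equation}
Put $m=f_\e+\e$ and $J=(f\bu)_\e$, so that $\partial_tm+\diver J=\sigma_\e$. The field $J/m$ is smooth and compactly supported in $x$, with derivatives integrable in time. By the method of characteristics, the problem
$$\partial_ts+\frac Jm\cdot\nabla s=-s\,\frac{(\sigma^+)_\e}{m},\qquad s|_{t=a}=1,$$
has a solution with $0\le s\le1$. It satisfies
$$\partial_t(sm)+\diver(sJ)=-s(\sigma^-)_\e,\qquad\partial_t((1-s)m)+\diver((1-s)J)\le(\sigma^+)_\e.$$
The second relation gives $\int(1-s_t)m_t\dd x\le\sigma^+((a,t)\times\R^d)$. As $\e\to0$, we have $m\to f$ in $L^1_{\rm loc}$ and $J\to f\bu$ in $L^1$. If $\hat s$ is a weak$^*$ limit point of $s$, then $\hat f=\hat sf$ satisfies \eqref{eq:hat}. We construct $\hat g$ in the same way.

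Let $\vartheta=\cT(f\wedge g)+2((\cT f)^-+(\cT g)^-)$ and $z=f\wedge g-\hat f\wedge\hat g\ge0$. Lemma \ref{lem:min}, applied to $\hat f$ and $\hat g$ on $(a,b)$, gives $\cT z\le\vartheta$. By \eqref{eq:hat},
$$\|z_t\|_{L^1}\le(|\cT f|+|\cT g|)((a,t)\times\R^d).$$
Take $0\le\phi\in C_c^\infty(S)$ and test $\cT z\le\vartheta$ with $\phi$ times a cutoff of $(a,b)$. The boundary term at $a$ vanishes and the one at $b$ has the favourable sign, so
$$\int_{(a,b)\times\R^d}\phi\dd\vartheta\ge-\int_a^b\!\!\int z\,(\partial_t\phi+\bu\cdot\nabla\phi)\dd x\dd t.$$
Sum over a partition of $I$ into intervals of length $\tau$. The resulting function $z$ is uniformly bounded, and its norm in $L^1(S)$ is $O(\tau)$. Letting $\tau\to0$ we obtain $\int\phi\dd\vartheta\ge0$.
\end{proof}

We now turn to signed functions. For a Borel set $A\subset S$ with time sections $A_t$, let
$$a^A_\e(t,x):=\e^{-d}\min_{|e|=1}\bigl|\{y\in A_t\cap B_\e(x):(y-x)\cdot e>0\}\bigr|.$$
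We say that $A$ is \emph{one-sided on} a Borel set $E\subset S$ if $a^A_\e\to0$ in measure with respect to $|D\bu|\mres E$ as $\e\to0$. Notice that the nearly empty half-ball may change with the scale.

\begin{lemma}\label{lem:side}
Let $w\in\cA$ vanish outside $A$, and let $\sigma_1=\cT(w^+)$, $\sigma_2=\cT(w^-)$. If $A$ is one-sided on $E$, then $(\sigma_1^+\wedge\sigma_2^+)(E)=0$.
\end{lemma}

\begin{proof}
Let $\Lambda=|D\bu|+|\cT w|$ and $z=w^+$. Consider the countable family formed by $w^+$, $w^-$, $(z-k)^+$ and $z\wedge k$, with $k>0$ rational. Each member $f$ is nonnegative and vanishes outside $A$. By Lemma \ref{lem:amb} it belongs to $\cA$, with $|\cT f|\ll\Lambda$. Choose a sequence $\e\to0$ along which each $f_\e$ converges weakly$^*$ in $L^\infty(\Lambda)$ to some $f^*\ge0$. We claim that any two members of the family satisfy
\begin{equation}\label{eq:prod}
\cT(fg)=g^*\,\cT f+f^*\,\cT g\qquad\text{on }E.
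\end{equation}
Indeed, $\cT(fg_\e)=g_\e\cT f+f\,(\cT g)_\e+r_\e$, where
$$r_\e(x)=f(x)\int g(x-\e h)\frac{\bu(x)-\bu(x-\e h)}\e\cdot\nabla\eta(h)\dd h.$$
Since $\eta$ is even, the first two terms converge in $\mathcal D'(S)$ to $g^*\cT f+f^*\cT g$. By \eqref{eq:diff}, for $\phi\in C_c(S)$ we have $\int|\phi r_\e|\le C\int|\phi|K_\e\dd|D\bu|+o(1)$, with
$$K_\e(t,y)=\int_0^1\!\!\int_{B_1}\one_{A_t}(y+s\e h)\,\one_{A_t}(y-(1-s)\e h)\dd h\dd s.$$
For a.e. $h$, one of the two points in this integral lies in the half-ball which realizes $a^A_\e(t,y)$. Hence
$$K_\e\le2\int_0^1\min\{|B_1|,\,s^{-d}a^A_\e\}\dd s,$$
and $K_\e\to0$ in $L^1(|D\bu|\mres E)$. The limit of $r_\e$ is therefore a measure bounded by $C|D\bu|\mres(S\setminus E)$, which proves \eqref{eq:prod}.

Let $E_0$ be the subset of $E$ where both $\sigma_1$ and $\sigma_2$ have positive density with respect to $\Lambda$. Since $w^+w^-=0$, \eqref{eq:prod} shows that $z^*=0$ $\Lambda$-a.e. on $E_0$. Now take $f=(z-k)^+$ and $g=z\wedge k$. Then $fg=kf$ and $f^*,g^*\le z^*$, so \eqref{eq:prod} gives $\cT f=0$ on $E_0$. In other words, $\cT(z\wedge k)=\sigma_1$ on $E_0$. By Lemma \ref{lem:super}, the measure $\cT(z\wedge k)+2\sigma_1^-+2k|\diver\bu|$ is nonnegative on all of $S$. Consequently
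$$\sigma_1^+\mres E_0\le\cT(z\wedge k)+2\sigma_1^-+2k|\diver\bu|.$$
As $k\to0$, the right-hand side tends to $2\sigma_1^-$ in $\mathcal D'(S)$. Since $\sigma_1^+$ and $\sigma_1^-$ are mutually singular, $\sigma_1^+(E_0)=0$, and the lemma follows.
\end{proof}

\section{$BV$ vector fields in the first order case}\label{sec:main}

In this section $\bu$ satisfies \eqref{H}. We take $I=(-1,T)$ and extend each solution to negative times by $\rho_t=\rho_0$, $p_t=0$, $\bu_t=0$ and $F_t=0$. Then
$$\cT\rho=\DO p+F\qquad\text{in }\mathcal D'(S).$$
We write $H_\delta(s)=(s^+/\delta)\wedge1$. The first lemma replaces a time derivative of the pressure, which is not available. It uses time averages as test functions, a classical device (see \cite{AL}, and \cite{Igb} for the present equation).

\begin{lemma}\label{lem:time}
Let $0\le z\in L^\infty(S)$ solve $\partial_tz+\diver J=\sigma$, with $J\in L^2(S;\R^d)$ and $\sigma\in\sM$ diffuse. Let $0\le\psi\in L^2(I;H^1(\R^d))$ be bounded and compactly supported in $S$, with $z\psi=0$ a.e. Then
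$$\int_S\tilde\psi\dd\sigma+\int_SJ\cdot\nabla\psi\dd x\dd t=0.$$
\end{lemma}

\begin{proof}
For small $\tau\ne0$ let $\psi^\tau_t=\frac1\tau\int_{t-\tau}^t\psi_s\dd s$. We test the equation with the Lipschitz function $(\psi^\tau)_\e$ and let $\e\to0$. Since $z\psi=0$, this gives
$$\int_S\widetilde{\psi^\tau}\dd\sigma+\int_SJ\cdot\nabla\psi^\tau\dd x\dd t=-\int_Sz\,\partial_t\psi^\tau\dd x\dd t=\frac1\tau\int_Sz_t\psi_{t-\tau}\dd x\dd t.$$
The right-hand side has the sign of $\tau$. Let $\tau\to0$ along a sequence for which the norms of $\psi^\tau-\psi$ in $L^2(I;H^1)$ are summable. Then the $H^1$ norms are summable at a.e. time, so $\widetilde{\psi^\tau}\to\tilde\psi$ boundedly $|\sigma|$-a.e. Using both signs of $\tau$, we obtain the result.
\end{proof}

\begin{corollary}\label{cor:meas}
If $(\rho,p)$ is a solution of \eqref{eq:main}, then $\DO p\in\sM$. In particular $\rho\in\cA$.
\end{corollary}

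\begin{proof}
The function $z=\one_\Om-\rho$ solves $\partial_tz+\diver(z\bu+\one_\Om\nabla p)=\diver\bu-F$. Apply Lemma \ref{lem:time} with $\psi=\phi H_\delta(p)$, where $0\le\phi\in C_c^\infty(S)$. Since $\nabla\psi=0$ a.e. on $\{\psi=0\}$, we have $z\nabla\psi=0$. Thus
$$\int_I\int_\Om H_\delta(p)\nabla p\cdot\nabla\phi\le\int_I\int_\Om\nabla p\cdot\nabla\psi\le\int_S\phi\dd(|\diver\bu|+|F|).$$
Letting $\delta\to0$ we get $\DO p\ge-|\diver\bu|-|F|$, and \eqref{eq:lower} applies.
\end{proof}

We also need Kato's inequality for measures, due to Brezis and Ponce \cite{BP}, in a form valid up to the boundary.

\begin{lemma}\label{lem:kato}
Let $\psi\in L^2(I;H^1(\R^d))$ with $\DO\psi\in\sM$. Then $\DO(\psi^+)\in\sM$, and $\DO(\psi^+)\ge0$ on $\{\tilde\psi\le0\}$.
\end{lemma}

\begin{proof}
For $0\le\phi\in C_c^\infty(S)$, \eqref{eq:ibp} gives
$$\int_S\phi H_\delta(\tilde\psi)\dd\DO\psi\le-\int_I\int_\Om H_\delta(\psi)\nabla\psi\cdot\nabla\phi\dd x\dd t.$$
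As $\delta\to0$ this becomes $\DO(\psi^+)\ge\one_{\{\tilde\psi>0\}}\DO\psi$. Both claims follow, the first one by \eqref{eq:lower}.
\end{proof}

The link between the pressure and Lemma \ref{lem:side} is the following geometric fact.

\begin{lemma}\label{lem:press}
Let $0\le\pi\in L^2(I;H^1(\R^d))$ with $\mu:=\DO\pi\in\sM$, and let $\pi=0$ a.e. on a Borel set $A\subset I\times\Om$. If $E\subset\Sigma$ is a Borel set such that $|D\bu|\mres E\ll\mu^+$, then $A$ is one-sided on $E$.
\end{lemma}

The reason is that $\mu$ is almost one-dimensional near $E$, by \eqref{eq:alberti}, and a nonnegative convex function of one variable vanishes between any two of its zeros. We make this quantitative in an auxiliary lemma.

\begin{lemma}\label{lem:cpt}
For every $\gamma>0$ there is $r\in(0,1/2)$ such that, for every $\tau>0$, there is $C_\tau$ with the following property. Let $0\le P\in L^1(B_2)$ be such that $\mu=\Delta P$ is a finite measure in $B_2$. Suppose that $\{P=0\}$ meets each of the half-balls $B_1\cap\{\pm x_1>0\}$ in a set of measure at least $\gamma$. Then, for every $V\in BV(B_2)$,
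$$\mu^+(B_r)\le\tau|\mu|(B_2)+C_\tau\bigl(\mu^-(B_2)+|DV-e_1\mu|(B_2)\bigr).$$
\end{lemma}

\begin{proof}
Choose $r$ so that $|B_1\cap\{|x_1|\le2r\}|<\gamma$. If the statement fails for some $\tau$, we find sequences $P_k,V_k$ such that
$$|\mu_k|(B_2)=1,\qquad\mu_k^+(B_r)>\tau,\qquad\mu_k^-(B_2)+|DV_k-e_1\mu_k|(B_2)\to0.$$
Write $P_k=N_k+h_k$, where $N_k$ is the Newtonian potential of $\mu_k$ and $h_k$ is harmonic in $B_2$. The sequence $N_k$ is bounded in $W^{1,1}(B_2)$. Since $h_k\ge-N_k$, the mean value property gives $h_k\ge-C$ in $B_{7/4}$. Since $h_k=-N_k$ on $\{P_k=0\}$, we have $h_k\le C/\gamma$ at some point of $B_1$. By Harnack's inequality, $h_k$ is locally uniformly bounded in $B_{7/4}$.

Along a subsequence, therefore, $P_k\to P\ge0$ in $L^1(B_{3/2})$ and a.e., and $\mu_k^+$ converges weakly$^*$ to $\mu=\Delta P\ge0$ in $B_{3/2}$. In particular $P\in W^{1,1}_{\rm loc}(B_{3/2})$. Up to a null set, $\{P=0\}$ contains $\limsup_k\{P_k=0\}$, so it still has measure at least $\gamma$ in each half-ball. For $j\ge2$,
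$$\partial_j\mu_k=\partial_j(\mu_k-\partial_1V_k)+\partial_1(\partial_jV_k)\to0\qquad\text{in }\mathcal D'(B_2).$$
Hence $\partial_jP$ is harmonic. It vanishes a.e. on $\{P=0\}$, so it vanishes identically by analyticity. Thus $P$ is a nonnegative convex function of $x_1$ alone, with a zero in $\{x_1>2r\}$ and a zero in $\{x_1<-2r\}$. It follows that $P=0$ on $\{|x_1|\le2r\}$. Then $\limsup_k\mu_k^+(B_r)\le\mu(\overline B_r)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:press}]
The assumptions pass to a.e. time section. By dominated convergence it suffices to prove the convergence in measure at such a fixed time, which we omit from the notation. We write $a_\e=a^A_\e$.

The measure $|D\bu|$ is concentrated on $\overline\Om$ and vanishes on $\sH^{d-1}$-negligible sets. At $\sH^{d-1}$-a.e. point of $\partial\Om$ the blow-up of $\Om$ is a half-space, and there $a_\e\to0$ because $A\subset\Om$. So we may assume that $E\subset\Om$; recall that $\mu=\Delta\pi$ in $\Om$. After discarding a $|D\bu|$-negligible set, we may also assume that $\mu=\theta|D\bu|$ on $E$, with $0<\theta<+\infty$.

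Fix $\gamma,\tau>0$ and $\iota\in(0,1/2)$, and let $r$ and $C_\tau$ be given by Lemma \ref{lem:cpt}. Up to a set of $\mu$-measure at most $\iota$, the set $E$ is a finite disjoint union of compact sets $K$, on each of which
$$|\theta/\theta_0-1|+|\xi-\xi_0|+|n-n_0|\le\iota$$
for some constant $\theta_0>0$ and constant unit vectors $\xi_0,n_0$. Given such a $K$, set $V=\theta_0\,\xi_0\cdot\bu$ and $\varpi=\mu^-+|DV-n_0\mu|$. On $K$ we have $DV=\theta_0(\xi_0\cdot\xi)\,n|D\bu|$, and so $\varpi(K)\le C\iota\mu(K)$ with an absolute constant $C$.

Let $\e$ be small and let $x\in K$ satisfy $a_\e(x)>\gamma$. We apply Lemma \ref{lem:cpt}, with $e_1=n_0$, to the functions $\e^{d-2}\pi(x+\e\,\cdot)$ and $\e^{d-1}V(x+\e\,\cdot)$. This gives
$$\mu^+(B_{r\e}(x))\le\tau|\mu|(B_{2\e}(x))+C_\tau\varpi(B_{2\e}(x)).$$
Take a maximal $r\e$-separated family of such points $x$. The balls $B_{r\e}(x)$ cover $K\cap\{a_\e>\gamma\}$. The balls $B_{2\e}(x)$ lie in the $2\e$-neighbourhood of $K$, and their overlap is bounded by a number $m=m(d,r)$. Since $K$ is compact, summing and letting $\e\to0$ yields
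$$\limsup_{\e\to0}\mu(K\cap\{a_\e>\gamma\})\le m\bigl(\tau|\mu|(K)+C_\tau\varpi(K)\bigr)\le m(\tau+CC_\tau\iota)\mu(K).$$
We sum over the sets $K$, and let first $\iota\to0$ and then $\tau\to0$. This shows that $\mu(E\cap\{a_\e>\gamma\})\to0$. As $|D\bu|\ll\mu$ on $E$, the proof is complete.
\end{proof}

We have now all the tools for the main result.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^d$ be a bounded connected open set with Lipschitz boundary, and let $\bu$ satisfy \eqref{H}. For $i=1,2$, let $(\rho^i,p^i)$ be a solution of \eqref{eq:main} with initial datum $\rho^i_0$ and source $F^i\in L^1((0,T)\times\Om)$. Then for every $t\in[0,T]$
\begin{equation}\label{eq:contr}
\int_\Om(\rho^1_t-\rho^2_t)^+\dd x\le\int_\Om(\rho^1_0-\rho^2_0)^+\dd x+\int_0^t\!\!\int_\Om(F^1-F^2)^+\dd x\dd s.
\end{equation}
If $\rho^1_0\le\rho^2_0$ and $F^1\le F^2$, then $\rho^1\le\rho^2$, and $p^1_t\le p^2_t$ in $\Om$ for a.e. $t$ such that $\int_\Om\rho^1_t<|\Om|$.

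In particular, if $F^1=F^2$, then $\|\rho^1_t-\rho^2_t\|_{L^1}\le\|\rho^1_0-\rho^2_0\|_{L^1}$. The density is always determined by the data, and so is the pressure when $F=0$ and $\int_\Om\rho_0<|\Om|$.
\end{theorem}

\begin{proof}
Let $w=\rho^1-\rho^2$, $q=p^1-p^2$ and $F=F^1-F^2$. By Corollary \ref{cor:meas} and Lemmas \ref{lem:amb} and \ref{lem:kato},
$$\sigma_1=\cT(w^+),\qquad\sigma_2=\cT(w^-),\qquad\kappa_1=\DO(q^+),\qquad\kappa_2=\DO(q^-)$$
are diffuse measures in $\sM$. The equation $\cT w=\DO q+F$ allows us to define
$$\fd:=\sigma_1-\kappa_1-F^+=\sigma_2-\kappa_2-F^-.$$
We shall prove that $\fd\le0$. Let $Z=\{\tilde p^1=\tilde p^2=0\}$.

\smallskip
\emph{Step 1: $\fd\le0$ outside $Z$.} We have $w^-p^1=0$ a.e. Apply Lemma \ref{lem:time} with $z=w^-$, $J=w^-\bu$ and $\psi=\phi H_1(p^1)$, where $0\le\phi\in C_c^\infty(S)$. As $J\cdot\nabla\psi=0$ a.e., we get $\int\phi H_1(\tilde p^1)\dd\sigma_2=0$ for all such $\phi$. Hence $\sigma_2=0$ on $\{\tilde p^1>0\}$. By Lemma \ref{lem:kato}, $\kappa_2\ge0$ on $\{\tilde q\ge0\}$. The second expression for $\fd$ then shows that $\fd\le0$ on $\{\tilde p^1>0,\ \tilde p^1\ge\tilde p^2\}$. In the same way, the first expression gives $\fd\le0$ on $\{\tilde p^2>0,\ \tilde p^2\ge\tilde p^1\}$. These two sets cover $S\setminus Z$.

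\smallskip
\emph{Step 2: reduction to $\Sigma$.} On $Z$ we have $\kappa_1,\kappa_2\ge0$, by Lemma \ref{lem:kato}. Together with Step 1, this gives
\begin{equation}\label{eq:d1}
\fd^+\le\sigma_1^+\wedge\sigma_2^+.
\end{equation}
It also gives $(\cT w)^+\le\kappa_1+F^+$ on $Z$, and then Lemma \ref{lem:amb} yields $\fd^+\le C|D^s\bu|$. Thus $\fd^+$ is concentrated on a Borel set $E\subset Z\cap\Sigma$ such that $|D\bu|\mres E\ll\fd^+$.

\smallskip
\emph{Step 3: the minimum of the two solutions.} The sources $F^i$ do not charge $\Sigma$. By Lemma \ref{lem:kato} with $\psi=p^i$, we thus have $\cT\rho^i=\DO p^i\ge0$ on $E$. Lemma \ref{lem:super} implies that $\cT(\rho^1\wedge\rho^2)\ge0$ on $E$. Let $\pi=p^1\wedge p^2=p^1-q^+$. Since $\rho^1\wedge\rho^2=\rho^1-w^+$, we obtain
\begin{equation}\label{eq:d2}
\fd=\sigma_1-\kappa_1=\DO\pi-\cT(\rho^1\wedge\rho^2)\le\DO\pi\qquad\text{on }E.
\end{equation}

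\smallskip
\emph{Step 4: $\fd^+=0$.} Let $A=\{w\ne0\}\subset I\times\Om$. Where $\pi>0$ both densities equal $1$, so $\pi=0$ a.e. on $A$. By \eqref{eq:d2}, $|D\bu|\mres E\ll(\DO\pi)^+$. Lemma \ref{lem:press} shows that $A$ is one-sided on $E$, and Lemma \ref{lem:side} gives $(\sigma_1^+\wedge\sigma_2^+)(E)=0$. By \eqref{eq:d1}, $\fd^+=0$. We have proved that
\begin{equation}\label{eq:kato}
\partial_t(w^+)+\diver(w^+\bu)\le\DO(q^+)+F^+\qquad\text{in }\mathcal D'((-1,T)\times\R^d).
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Test \eqref{eq:kato} with functions of time only. Since $w_t=w_0$ for $t<0$, we get \eqref{eq:contr} for a.e. $t$. It then holds for every $t$, by the weak continuity of $w_t$ and the weak lower semicontinuity of the left-hand side.

If the data are ordered, then $w^+=0$ and $F^+=0$, so \eqref{eq:kato} reads $\DO(q^+)\ge0$. This measure has total mass zero, hence it vanishes, and $q_t^+$ is constant in $\Om$ for a.e. $t$. If the constant is positive, then $p^1_t>0$ and $\rho^1_t=1$ a.e. in $\Om$. This proves the comparison of the pressures. The last assertions follow by exchanging the two solutions, and from the conservation of mass when $F=0$.
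\end{proof}

\begin{remark}
Some regularity of $\bu$ is needed, already for linear reasons. Suppose that $\bu$ is divergence free and tangent to $\partial\Om$, and that the continuity equation has a solution $w\ne0$ with $|w|\le1$ and zero initial datum. Then $\rho=(1\pm w)/2$, $p=0$ are two solutions of \eqref{eq:main} with the same data. Depauw \cite{Dep} showed that linear uniqueness can fail for bounded divergence free fields whose $BV$ norm is integrable in time only away from $t=0$.
\end{remark}

\section{About existence and the monotone case}\label{sec:ex}

Here $F=0$. Existence is known in several settings \cite{MRS,MRSV,MS,Igb}. To cover the whole class \eqref{H}, we include a standard penalization argument, which needs no regularity of $\bu$.

\begin{theorem}\label{thm:ex}
Let $\bu\in L^2((0,T)\times\Om;\R^d)$, $0\le\rho_0\le1$ and $\int_\Om\rho_0<|\Om|$. Then \eqref{eq:main} has a solution with $\|\nabla p\|_{L^2}\le\|\bu\|_{L^2}$. If $\bu$ satisfies \eqref{H}, this is the only solution.
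\end{theorem}

\begin{proof}
For $k\ge1$, consider the uniformly parabolic problem
$$\partial_t\rho+\diver(H_1(\rho)\bu)=\Delta\bigl(\rho/k+k(\rho-1)^+\bigr),\qquad\rho|_{t=0}=\rho_0,$$
with zero total flux on $\partial\Om$. If $H_1(\rho)$ is replaced by $H_1(\varrho)$ for a given $\varrho\in L^2$, the theory of monotone operators \cite{Lions} provides a unique solution in $L^2(0,T;H^1(\Om))\cap H^1(0,T;H^1(\Om)^*)$. It is bounded in this space independently of $\varrho$, and depends continuously on $\varrho$ in $L^2$. The Aubin--Lions lemma and Schauder's theorem then give a solution $\rho^k$ of the full problem. We set $p^k=k(\rho^k-1)^+$.

Testing with $(\rho^k)^-$ shows that $\rho^k\ge0$. Testing with $p^k$ gives
$$k\|(\rho^k_t-1)^+\|_{L^2(\Om)}^2+\int_0^t\|\nabla p^k_s\|^2_{L^2(\Om)}\dd s\le\|\bu\|_{L^2}^2.$$
Testing with $\rho^k/k$ shows that $\nabla\rho^k/k$ is bounded in $L^2$, and hence it tends weakly to zero. Mass is conserved, so $|\{p^k_t=0\}|\ge|\Om|-\int_\Om\rho_0>0$. By Poincar\'e's inequality, $p^k$ is bounded in $L^2(0,T;H^1(\Om))$.

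Thus $\rho^k$ is bounded in $L^\infty(0,T;L^2(\Om))$ and $\partial_t\rho^k$ is bounded in $L^2(0,T;H^1(\Om)^*)$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\rho^k\to\rho$ in $C([0,T];H^1(\Om)^*)$, while $p^k\rightharpoonup p$ in $L^2(0,T;H^1(\Om))$. We have $0\le\rho\le1$, $p\ge0$ and $H_1(\rho^k)\rightharpoonup\rho$, so the equation passes to the limit. Finally,
$$\iint p(1-\rho)=\lim_k\iint p^k(1-\rho^k)\le0,$$
which gives $p(1-\rho)=0$. Uniqueness under \eqref{H} is contained in Theorem \ref{thm:main}.
\end{proof}

We close with the statement for which an argument is outlined in \cite[Section 4]{DM}. No assumption is made on the field besides monotonicity and square integrability.

\begin{corollary}\label{cor:mon}
Let $\Om$ be bounded and convex with $|\Om|>1$, and let $\bu\in L^2((0,T)\times\Om;\R^d)$ satisfy \eqref{eq:mon} for every $t$. If $(\rho^1,p^1)$ and $(\rho^2,p^2)$ are solutions whose initial data are probability densities, then $\|\rho^1_t-\rho^2_t\|_{L^1}\le\|\rho^1_0-\rho^2_0\|_{L^1}$ for all $t\in[0,T]$.
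\end{corollary}

\begin{proof}
Take smooth fields $\bu^k\to\bu$ in $L^2$, and let $(\rho^{i,k},p^{i,k})$ be the solutions given by Theorem \ref{thm:ex} for $\bu^k$ and $\rho^i_0$. By Theorem \ref{thm:main}, they satisfy the desired inequality. The compactness argument of the previous proof applies to them. Along a subsequence, it shows that $\rho^{i,k}_t$ converges weakly, for every $t$, to the density of a solution with field $\bu$ and datum $\rho^i_0$. Under the present assumptions there is at most one such solution, by \cite[Theorem 2.4]{DM}, so the limit is $\rho^i_t$. The conclusion follows from the weak lower semicontinuity of the $L^1$ norm.
\end{proof}

\end{document}
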